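\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ot}{\otimes}
\newcommand{\g}{\mathfrak g}
\newcommand{\D}{\mathbf D}
\newcommand{\bc}{\mathbf c}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
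\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}

\title[Local representations of loop braid groups]{Supergroups and the structure of all \\ local representations of loop braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A local representation of the loop braid groups $LB_n$ is given by two operators $R,S$ on $V\ot V$, and determines a tower of finite dimensional quotients $A_n$ of the group algebras. The Burau--Rittenberg representation, whose tower consists generically of the loop Hecke algebras, is an example. We describe all local representations over $\C$, without assuming unitarity, rigidity or charge conservation. The results are these.
\begin{enumerate}
\item The towers that arise are exactly those of finite dimensional Yetter--Drinfeld modules over algebraic supergroups. They are also exactly the towers of at most exponential growth in which $A_m\ot A_n$ always embeds in $A_{m+n}$.
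\item Modulo its radical, each such tower is that of an explicit representation built from exterior algebras of twisted Burau representations.
\item Either every $LB_n$ has virtually solvable image or, after rescaling $R$ and $S$, the tower maps onto a Burau--Rittenberg tower. In the second case no $A_n$ with $n\ge2$ is semisimple.
\item No local representation of $LB_n$ is faithful for $n\ge 2$. The image can be projectively Zariski dense only on simple modules of dimension $O(n)$.
\item If $R$ has minimal polynomial $(x-1)(x+t)$ with $t^2\neq1$, then $A_n$ is isomorphic to the loop Hecke algebra, whatever $V$ and $S$ may be.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

Many of the useful representations of the braid groups act on tensor space. A solution $R$ of the Yang--Baxter equation represents all the braid groups at once, and the images of the group algebras form a tower of finite dimensional algebras. The Temperley--Lieb algebras arise like this, as do the quotients of Hecke and BMW algebras that carry the familiar link polynomials. Quantum groups supply such solutions in profusion, and no classification is in sight.

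In three dimensions the corresponding group is the loop braid group $LB_n$ of motions of $n$ unlinked circles. It has two families of generators, so a \emph{local representation} needs a second operator $S$ alongside $R$. Examples have been much harder to find. There are those that come from gauge theory and its relatives: the group-type solutions of K\'ad\'ar, Martin, Rowell and Wang \cite{KMRW} (see also \cite{BWC}), and the solutions from higher gauge theory of Bullivant, Faria Martins and Martin \cite{BMM}.

Damiani, Martin and Rowell \cite{DMR} found an example of a different kind. The natural attempt to extend the $R$-matrix of quantum $\mathfrak{sl}_2$ to loop braids fails, but that of quantum $\mathfrak{gl}_{1|1}$ does extend. They call the result the \emph{Burau--Rittenberg representation}. It factors through a finite dimensional, non-semisimple quotient $LH_n$ of $\C LB_n$, the \emph{loop Hecke algebra}. They ask which other finite dimensional quotients exist and what part non-semisimplicity plays, and they suggest a search among cubic relations of BMW type.

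Two later works are closest to ours. Martin, Rowell and Torzewska \cite{MRT} classified the local representations in which $R$ and $S$ are both charge conserving. Janssens, Lacabanne, Schelstraete and Vaz \cite{JLSV} proved that the Burau--Rittenberg representation is generically faithful on $LH_n$, and explained it by a Schur--Weyl duality with one half of quantum $\mathfrak{gl}_{1|1}$. They ask whether some general theory produces pairs $(R,S)$ as quantum groups produce $R$-matrices.

\medskip

Here we show that there is such a theory and that it produces every local tower. The place of quantum groups is taken by undeformed algebraic supergroups (Theorem~\ref{th:super}). From this we find all the simple modules that occur in local representations: they are the composition factors of a generalised Burau--Rittenberg representation, which we write down explicitly (Theorem~\ref{th:main}).

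The example of \cite{DMR} turns out to be central. Up to rescaling, it is a quotient of every local tower in which the loop braid images are not all virtually solvable (Theorem~\ref{th:alt}). Its supersymmetry and its non-semisimplicity are therefore unavoidable. It is also the only local tower of generic Hecke type, again up to rescaling (Theorem~\ref{th:hecke}), and the corresponding search among BMW $R$-matrices meets an obstruction (Corollary~\ref{co:nogo}).

The proof has two parts. The first replaces an arbitrary $S$ by the signed flip of a super vector space, without changing any of the algebras $A_n$. This is in the spirit of Deligne's theorem on symmetric tensor categories \cite{Del}. That theorem needs duals, and a general $S$ does not provide them, so we argue directly. We borrow from Deligne the idea of trivialising an object over a commutative algebra and then specialising, and from O'Sullivan \cite{OS} that of passing to fractions in a tensor category without zero divisors.

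The second part rests on the relation that distinguishes loop braids from virtual braids. It says that the coefficients of one leg of $SR$ supercommute. (Its infinitesimal form is the relation ``tails commute'' of Bar-Natan and Dancso \cite{BD}.) These coefficients are then the functions on a finite, conjugation invariant subscheme of a supergroup. Finiteness forces the conjugacy classes involved to be purely odd, and this is where exterior algebras enter.

\medskip

\emph{Outline of the paper.}
Section~\ref{s:back} fixes conventions and recalls the Burau--Rittenberg representation. Section~\ref{s:gen} generalises it. Section~\ref{s:arith} collects the identities that hold when $S$ is a signed flip. Section~\ref{s:local} proves the two structure theorems, and Section~\ref{s:cons} draws the consequences. Section~\ref{s:disc} records what remains open.

\section{Loop braid groups, towers and the Burau representation}\label{s:back}

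We work over $\C$. Tensor products of super vector spaces and superalgebras follow the Koszul sign rule, and $[\,,]$ is the supercommutator.

\subsection{The loop braid group}

The group $LB_n$ has generators $\sigma_i,\rho_i$ for $1\le i<n$. The $\sigma_i$ satisfy the braid relations and the $\rho_i$ satisfy the Coxeter relations of $S_n$. Generators whose indices differ by at least two commute, and
\begin{equation}\label{eq:mixed}
\rho_i\rho_{i+1}\sigma_i=\sigma_{i+1}\rho_i\rho_{i+1},\qquad
\rho_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\rho_{i+1}.
\end{equation}
This is the convention of \cite{DMR}. The natural maps $LB_n\to LB_{n+1}$ are injective, since $LB_n$ acts faithfully on the free group of rank $n$ \cite{FRR}. Juxtaposition makes the groups $LB_n$ into a monoidal category $\mathsf{LB}$, and the first relation in \eqref{eq:mixed} says that $\rho$ is a symmetry for it.

Put $r=\rho_1\sigma_1$. For $i\ne j$ let $r_{ij}$ be the conjugate of $r$ by any permutation taking $1,2$ to $i,j$. Then $\sigma_i=\rho_ir_{i,i+1}$, and the $r_{ij}$ generate the \emph{pure} loop braid group, which is the kernel of $LB_n\to S_n$. Since $\sigma_2\sigma_1=\rho_2\rho_1r_{13}r_{12}$, the second relation in \eqref{eq:mixed} reads
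\begin{equation}\label{eq:R1}
r_{12}r_{13}=r_{13}r_{12}.
\end{equation}
Given this, the braid relation reads
\begin{equation}\label{eq:R2}
(r_{12}r_{13})\,r_{23}=r_{23}\,(r_{12}r_{13}).
\end{equation}
Thus if $X$ is an object of any symmetric monoidal category, an automorphism $r$ of $X\ot X$ satisfying \eqref{eq:R1} and \eqref{eq:R2} makes $LB_n$ act on $X^{\ot n}$.

\subsection{Local representations and their towers}

A \emph{local representation}, or loop braided vector space \cite{KMRW}, is a triple $(V,R,S)$ with $0<\dim V<\infty$ and $R,S\in GL(V\ot V)$, such that
\[
\sigma_i\mapsto 1^{\ot i-1}\ot R\ot 1^{\ot n-i-1},\qquad
\rho_i\mapsto 1^{\ot i-1}\ot S\ot 1^{\ot n-i-1}
\]
defines a representation of $LB_n$ for every $n$. To \emph{rescale} it is to replace $(R,S)$ by $(aR,\pm S)$ with $a\in\C^\times$.

\begin{definition}
A \emph{tower} is a family of quotient algebras $A_n=\C LB_n/I_n$, $n\geq 0$, such that $I_0=I_1=0$ and $I_{m+n}$ contains $I_m\ot1$ and $1\ot I_n$. The tower of a local representation is given by the annihilators of the spaces $V^{\ot n}$. Two local representations are \emph{equivalent} if they have the same ideals $I_n$ for all $n$.
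\end{definition}

Equivalent representations have the same image groups and the same sets of composition factors, though multiplicities may differ. Recording only the algebras is the point of view taken for localisation in \cite{RW}.

A local representation is in \emph{super form} if its space $W$ is a super vector space, $S$ is the signed flip and $R$ is even. We then write it as $(W,r)$, where $r=SR$. So a super form is an even invertible $r\in\End W\ot\End W$ satisfying \eqref{eq:R1} and \eqref{eq:R2}.

\subsection{Burau and Burau--Rittenberg}

For $t\in\C^\times$ the Burau module $B_t$ of $LB_n$ \cite{Ver} is $\C^n$, where permutations act as usual and $r_{ij}$ replaces the coordinate $u_j$ by $u_i+t(u_j-u_i)$.

\begin{lemma}\label{le:burau}
Let $t\ne1$. For $n\ge2$ the module $B_t$ is not semisimple. For $n\ge3$ the image of $LB_n$ in $GL(B_t)$ contains a non-abelian free group.
\end{lemma}

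\begin{proof}
The vector $(1,\dots,1)$ is fixed. The only $S_n$-stable complement to its span is the hyperplane $\sum u_i=0$, which $r_{12}$ does not preserve.

For the second claim we may take $n=3$. The element $r_{21}^{-1}r_{12}$ sends $u$ to $u+(t-1)(u_2-u_1)(1,1,0)$. On the plane $\C^3/\C(1,1,1)$ this is a non-trivial unipotent map fixing $(0,0,1)$. Its conjugate by the transposition $(1\,3)$ fixes a different line. Suitable powers of two such elements of $SL_2(\C)$ generate a free group of rank two.
\end{proof}

The exterior algebra $\Lambda B_t=(\C^{1|1})^{\ot n}$ is local, with $R=M_t$ and $S=M_1$, where
\[
M_t=\begin{pmatrix}1&&&\\&1-t&t&\\&1&0&\\&&&-t\end{pmatrix}.
\]
This is the Burau--Rittenberg representation of \cite{DMR}. For its braid part see also \cite{KS}. Its algebras are written $SP_n(t)$. For $t\ne1$ they have dimension $\frac12\binom{2n}{n}$, and their isomorphism class does not depend on $t$ \cite{DMR}. They are quotients of the loop Hecke algebras $LH_n(t)$, which are obtained from $\C LB_n$ by imposing
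\[
(\sigma_i-1)(\sigma_i+t)=(\rho_i-1)(\sigma_i+t)=(\sigma_i-1)(\rho_i+1)=0 .
\]
By the dimension formula of \cite{JLSV}, $LH_n(t)=SP_n(t)$ when $t^2\ne1$.

\section{Generalising Burau--Rittenberg}\label{s:gen}

We replace the scalar $t$ by group elements acting on a vector space.

\begin{definition}
A \emph{datum} $\D=(\Gamma,Y,U)$ consists of
\begin{itemize}
\item a group $\Gamma$;
\item a non-zero finite dimensional super vector space $Y=\bigoplus_{c\in\Gamma}Y_c$, on which $\Gamma$ acts by even maps with $gY_c=Y_{gcg^{-1}}$;
\item a finite dimensional $\Gamma$-module $U$, regarded as purely odd.
\end{itemize}
We require that the finite set $C=\{c:Y_c\ne0\}$ generate $\Gamma$.
\end{definition}

The centre of $\Gamma$ is the kernel of its conjugation action on $C$, so it has finite index. Write $U^c$ for the fixed space of $c$, and put
\[
U_c=U/U^c,\qquad W(\D)=\bigoplus_{c\in C}\Lambda(U_c)\ot Y_c .
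\]
The group $\Gamma$ acts on $W(\D)$, and $U$ acts by exterior multiplication. For $\bc=(c_1,\dots,c_n)\in C^n$ put $B_\bc=\bigoplus_iU_{c_i}$ and $Y_\bc=\bigotimes_iY_{c_i}$. Then
\begin{equation}\label{eq:WD}
W(\D)^{\ot n}=\bigoplus_{\bc\in C^n}\Lambda(B_\bc)\ot Y_\bc .
\end{equation}
Define
\[
\beta_{c,d}\colon U_c\oplus U_d\to U_c\oplus U_{cdc^{-1}},\qquad (u,v)\mapsto\bigl(u,\,(1-c)u+cv\bigr),
\]
and let $r_\D$ act on the summand $\Lambda(U_c\oplus U_d)\ot Y_c\ot Y_d$ of $W(\D)^{\ot2}$ as $\Lambda(\beta_{c,d})\ot1\ot c$.

\begin{proposition}
The pair $(W(\D),r_\D)$ is a local representation in super form.
\end{proposition}

\begin{proof}
Let a group $G$ act on a set $T$, and let $x\mapsto a_x$ be a map $T\to G$ with $a_{gx}=ga_xg^{-1}$ (an augmented rack \cite{FR}). Then $r(x,y)=(x,a_xy)$ satisfies \eqref{eq:R1} and \eqref{eq:R2}. Indeed, on a triple $(x,y,z)$ both sides of \eqref{eq:R1} apply $a_x$ to $y$ and to $z$, and $r$ is $G$-equivariant.

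Apply this to $G=U\rtimes\Gamma$ and $T=U\times C$, where $a_{(u,c)}$ is the affine map $v\mapsto u+c(v-u)$. We obtain an action of $LB_n$ on $U^n\times C^n$ which covers an action on $C^n$ and is linear on the fibres. It descends to the quotients $B_\bc$ of the fibres, and there $r$ acts by $\beta$. For the same reason the operator equal to $1\ot c$ on $Y_c\ot Y$ satisfies \eqref{eq:R1} and \eqref{eq:R2}. So $LB_n$ acts on $\bigoplus_\bc Y_\bc$, covering the same action on $C^n$. Now take exterior algebras and tensor products fibre by fibre.
\end{proof}

We call $W(\D)$ a \emph{generalised Burau--Rittenberg representation}, and write $A_n(\D)$ for its tower. If $U=0$ and $Y$ is even, it is of group type in the sense of \cite{KMRW}. If $\Gamma=\langle c\rangle$, $Y=Y_c$ is the trivial even line and $c$ acts on $U=\C$ by $t\ne1$, it is $\Lambda B_t$. The spaces $B_\bc$ are loop braid versions of twisted Burau representations, for which see \cite{Con}. Exterior algebras are used in a similar way for twisted torsion in \cite{LN}.

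We shall recognise $r_\D$ by the following property. Write $\Delta u=u\ot1+1\ot u$.

\begin{lemma}\label{le:recog}
The operator $r_\D$ is the only linear map on $W(\D)^{\ot2}$ that commutes with $\Delta u$ for all $u\in U$ and equals $1\ot c$ on $Y_c\ot W(\D)$ for all $c\in C$.
\end{lemma}

\begin{proof}
It has these properties because $\beta_{c,d}(u,u)=(u,u)$ and $\beta_{c,d}(0,v)=(0,cv)$. They determine it, because $u\ot1=\Delta u-1\ot u$ shows that $Y\ot W(\D)$ generates $W(\D)^{\ot2}$ under the operators $\Delta u$.
\end{proof}

\section{Arithmetic with a super form}\label{s:arith}

\subsection{Coefficients and symmetries}

Fix a super form $(W,r)$. Write $r=\sum_af_a\ot e_a$, where the $e_a$ form a homogeneous basis of $\End W$. Let $O\subseteq\End W$ be the unital algebra generated by the $f_a$. Comparing coefficients of $e_a\ot e_b$ in \eqref{eq:R1} gives $[f_a,f_b]=0$. So $O$ is a finite dimensional supercommutative algebra, and hence a finite product of local algebras. The element $r^{-1}$ is a polynomial in $r$, so it too lies in $O\ot\End W$.

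Each algebra map $\eps\colon O\to\C$ kills the odd elements. It gives an even invertible operator $c=(\eps\ot1)(r)$ on $W$, and $c$ determines $\eps$. Let $C$ be the finite set of these operators, and write $\eps_c$ for the map belonging to $c$. Put
\begin{align*}
G_0&=\{g\in GL(W):\ g\text{ is even and } g\ot g\text{ commutes with }r\},\\
\g&=\{\xi\in\End W:\ \Delta\xi\text{ commutes with }r\}=\g_0\oplus\g_1 .
\end{align*}
Then $\g$ is a Lie superalgebra, and $G_0$ normalises it.

\begin{lemma}\label{le:arith}
\begin{enumerate}
\item[(i)] $C\subseteq G_0$.
\item[(ii)] Each $g\in G_0$ normalises $O$ and $C$, and $\eps_c(g^{-1}fg)=\eps_{gcg^{-1}}(f)$ for $f\in O$.
\item[(iii)] $[\g,O]\subseteq O$. A homogeneous $\xi\in\g$ commutes with $c\in C$ if and only if $\eps_c([\xi,O])=0$.
\item[(iv)] Every element of $\g_0$ commutes with every element of $C$.
\item[(v)] $r\in O\ot H'$, where $H'$ is the algebra generated by $C$ and $\g$.
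\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply $\eps_c$ to the first leg of \eqref{eq:R2}.

(ii) We have $\sum_a g^{-1}f_ag\ot e_a=(1\ot g)\,r\,(1\ot g^{-1})$, so $g^{-1}f_ag\in O$. Now apply $\eps_c\ot1$.

(iii) We have $\sum_a[\xi,f_a]\ot e_a=-[1\ot\xi,r]$, so $[\xi,f_a]\in O$. Applying $\eps_c\ot1$ gives
\[
\sum_a\eps_c([\xi,f_a])\,e_a=-[\xi,c].
\]
The map $f\mapsto\eps_c([\xi,f])$ is a derivation at $\eps_c$, so it vanishes if and only if it vanishes on the $f_a$.

(iv) For $\xi\in\g_0$ the connected group $\{\exp(s\xi)\}$ lies in $G_0$. By (ii) it permutes the finite set $C$, so it fixes each element.

(v) Work over the local factor $O_c$ of $O$ belonging to $c$, with maximal ideal $\mathfrak m$. There $v=(1\ot c^{-1})r$ is an even element of $1+\mathfrak m\ot\End W$, so it is unipotent. The elements $v_{12}$ and $v_{13}$ commute, because $O$ is supercommutative. Their product commutes with $r_{23}$, by \eqref{eq:R2} and (i). Hence so does its logarithm $(\log v)_{12}+(\log v)_{13}$. This says that $\log v\in\mathfrak m\ot\g$. Finally $r=(1\ot c)\exp(\log v)$ over $O_c$.
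\end{proof}

\subsection{Super forms are Yetter--Drinfeld modules}

Let $G$ be an affine algebraic supergroup. A finite dimensional representation $W$ of $G$ is given by its generic matrix $\mathbf g\in\cO(G)\ot\End W$. A \emph{Yetter--Drinfeld structure} on $W$ is a map of superalgebras $\pi\colon\cO(G)\to\End W$ that is equivariant for the conjugation actions of $G$. In geometric terms, $W$ is the space of sections of a conjugation equivariant coherent sheaf on $G$ with finite support.

\begin{proposition}\label{pr:YD}
If $W\ne0$ is a Yetter--Drinfeld module, then $r=(\pi\ot1)(\mathbf g)$ is a super form. Every super form arises in this way.
\end{proposition}

\begin{proof}
Relation \eqref{eq:R1} holds because $\cO(G)$ is supercommutative. The element $\mathbf g$ is invariant under conjugation on both factors at once, so $r$ commutes with $g\ot g$ for every point $g$ of $G$ with values in a supercommutative algebra. For the point $g=r$, with values in $\pi(\cO(G))$, this is \eqref{eq:R2}.

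Conversely, given $(W,r)$, let $G$ be the closed subsupergroup of $GL(W)$ whose points are the $g$ for which $g\ot g$ commutes with $r$. By \eqref{eq:R2}, $r$ is an $O$-valued point of $G$. That is, there is a map $\pi\colon\cO(G)\to O$ with $(\pi\ot1)(\mathbf g)=r$. Both $\mathbf g$ and $r$ are $G$-invariant, so $\pi$ is equivariant on the entries of $\mathbf g^{\pm1}$. These entries generate $\cO(G)$.
\end{proof}

For example, any finite conjugation invariant subscheme $Q\subseteq G$ gives a local representation on $\cO(Q)$. One may take an infinitesimal neighbourhood of the identity, or the conjugacy class of $\mathrm{diag}(t1_m,1_k)$ in $GL(m|k)$.

\section{On the structure of local representations}\label{s:local}

\subsection{Aside on super Schur--Weyl duality}\label{ss:SW}

We use the following results of Sergeev \cite{Ser} and Berele--Regev \cite{BR}. The $\mathfrak{gl}_{p|q}$-module $(\C^{p|q})^{\ot n}$ is semisimple. Its endomorphism algebra is the image of $\C S_n$, acting by signed permutations. The kernel $J^{p|q}_n$ of this action is the sum of the blocks of $\C S_n$ whose partitions $\nu$ satisfy $\nu_{p+1}\ge q+1$.

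\subsection{Reduction to super form}

\begin{theorem}\label{th:super}
For a tower $(A_n)$ the following are equivalent.
\begin{enumerate}
\item[(a)] It is the tower of a local representation.
\item[(b)] The maps $A_m\ot A_n\to A_{m+n}$ are all injective, and $\dim A_n\le \kappa^n$ for some constant $\kappa$.
\item[(c)] It is the tower of a finite dimensional Yetter--Drinfeld module over an affine algebraic supergroup.
\end{enumerate}
In particular, every local representation is equivalent to one in super form.
\end{theorem}

\begin{proof}
By Proposition~\ref{pr:YD}, (c) says that the tower comes from a super form. So (c) implies (a), and (a) clearly implies (b). Assume (b).

\smallskip
\emph{Step 1: the dimension of the super space.}
By the growth bound, $\C S_n\to A_n$ fails to be injective for some $n$. So it kills the block of some partition $\lambda$. By the branching rule, the block of every partition containing $\lambda$ also vanishes in the tower. Hence there are $p,q$ with $J_n^{p|q}\subseteq I_n$ for all $n$. Choose such a pair with $p+q$ minimal. Since $I_1=0$, we have $p+q>0$.

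If $p>0$, choose $e'\in J_m^{p-1|q}\setminus I_m$ for some $m$. If $q>0$, choose $e''\in J_{m'}^{p|q-1}\setminus I_{m'}$ for some $m'$. Let $e=e'\ot e''\in\C S_d$, omitting a factor if $p$ or $q$ is zero. Then:
\begin{itemize}
\item[(E1)] every tensor power of $e$ is non-zero in the tower;
\item[(E2)] $\varphi^{\ot d}\circ e=0$ for every even non-invertible endomorphism $\varphi$ of $\C^{p|q}$.
\end{itemize}
The first holds by (b). The second holds because $\varphi$ factors through $\C^{p-1|q}$ or $\C^{p|q-1}$. Both persist if we replace $e$ by a tensor power.

\smallskip
\emph{Step 2: a generic supermatrix.}
Let $X_0$ and $E$ be two copies of $\C^{p|q}$. ``Equivariant'' will refer to $\mathfrak{gl}(X_0)$, acting trivially on $E$. Put $M_0=X_0\ot E^*$ and $\cR=\Sym M_0$. Coevaluation gives an equivariant map $\phi\colon X_0\to M_0\ot E$. Its $\cR$-linear extension
\[
\Phi\colon\cR\ot X_0\to\cR\ot E
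\]
is the generic supermatrix of size $p|q$. Let $\delta\in\cR$ be the product of the determinants of its two diagonal blocks. Then $\delta$ is not a zero divisor, and $\Phi$ becomes invertible over $\cR[\delta^{-1}]$. So $\Phi$ is injective, and its image contains $\delta^N\cR\ot E$ for some $N$.

Let $\Phi_m\colon X_0^{\ot m}\to\Sym^mM_0\ot E^{\ot m}$ be the restriction of $\Phi^{\ot m}$. Specialising $\Phi$ to an invertible matrix shows that $\Phi_m$ is injective. By semisimplicity,
\begin{equation}\label{eq:split}
\Phi_m\text{ has an equivariant left inverse.}
\end{equation}

Define $\zeta\colon M_0^{\ot d}\to\Sym^dM_0$ by letting $e$ act on the factors $X_0$ and then symmetrising. If we move the factors $E^*$ to the other side by duality, $\zeta$ becomes $\Phi_d\circ e$. So the image of $\zeta$ is spanned by the entries of the matrix $\Phi^{\ot d}e$. By (E2), these entries vanish at every $\C$-point at which $\delta=0$. By the Nullstellensatz, and because odd elements are nilpotent, they generate a nilpotent ideal in $\cR/\delta^N\cR$. Replacing $e$ by a tensor power, we may therefore assume that the image of $\zeta$ lies in $\delta^N\cR$.

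We can now define an even equivariant map
\[
\psi\colon M_0^{\ot d}\ot E\to\Sym^{d-1}M_0\ot X_0,\qquad
\psi(z\ot w)=\Phi^{-1}(\zeta(z)\ot w).
\]
If $\psi_z$ is the $\cR$-linear extension of $\psi(z\ot-)$, then
\begin{equation}\label{eq:adj}
\Phi\,\psi_z=\zeta(z)\,1_E,\qquad \psi_z\,\Phi=\zeta(z)\,1_{X_0}.
\end{equation}

\smallskip
\emph{Step 3: making the generating object isomorphic to $E$.}
Let $\cC$ be the symmetric monoidal category whose objects are symbols $F\ot X^{\ot n}$, with $F$ a finite dimensional super vector space, and with
\[
\Hom_\cC(F\ot X^{\ot n},F'\ot X^{\ot n})=\Hom(F,F')_0\ot A_n .
\]
There are no non-zero morphisms between objects with different $n$. The symmetry is the signed flip on the spaces $F$ and is $\rho$ on $X$. By (b), a tensor product of non-zero morphisms of $\cC$ is non-zero.

Let $\cC_0$ be defined in the same way from the algebras $\C S_n/J_n^{p|q}$. By \S\ref{ss:SW}, it is the category of modules $F\ot X_0^{\ot n}$ and even equivariant maps. By Step~1 there is a symmetric monoidal functor $\cC_0\to\cC$. So the maps and identities of Step~2, including \eqref{eq:split}, carry over to $\cC$. Here we regard a map to $\Sym^lM_0$ as a map to $M_0^{\ot l}$ followed by the symmetriser.

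Put $M=X\ot E^*$ and $Z=M^{\ot d}$. Define a category $\cD$ with the same objects as $\cC$, and with morphisms given by coinvariants:
\[
\Hom_\cD(T,T')=\bigoplus_{j,l\ge0}\Hom_\cC\bigl(Z^{\ot j}\ot T,\;M^{\ot l}\ot T'\bigr)_{S_j\times S_l}.
\]
Thus a morphism of $\cD$ is a morphism of $\cC$ with some extra unordered inputs $Z$ and extra unordered outputs $M$. Morphisms are composed and tensored as in $\cC$, and the extra legs are collected on the left using the symmetry. Since their order is immaterial, $\cD$ is a symmetric monoidal category.

In $\cD$ we have morphisms $\phi\colon X\to E$, $\psi\colon E\to X$ and $\zeta\colon\mathbf 1\to\mathbf 1$, with $(j,l)$ equal to $(0,1)$, $(1,d-1)$ and $(1,d)$. Equation \eqref{eq:adj} says that $\phi\psi=\zeta\,1_E$ and $\psi\phi=\zeta\,1_X$. Let $\cD'$ be obtained from $\cD$ by inverting the element $\zeta$ of the commutative ring $\End_\cD(\mathbf 1)$. Then $X\cong E$ in $\cD'$.

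We claim that $A_n\to\End_{\cD'}(X^{\ot n})$ is injective. Identify coinvariants with invariants by averaging. Then $\zeta^j$ is the map $M^{\ot dj}\to M^{\ot dj}$ that applies $e^{\ot j}$ to the factors $X$ and symmetrises. (This map is already $S_j$-invariant.) By duality for $E$ it corresponds to $\Phi_{dj}\circ e^{\ot j}$, which is non-zero in $\cC$ by \eqref{eq:split} and (E1). For $0\ne f\in A_n$, the morphism $\zeta^jf$ is the tensor product in $\cC$ of this map with $f$. So it is non-zero for every $j$, which proves the claim.

Let $\Pi$ be the odd line, and put $K=\Hom_{\cD'}(\mathbf 1,\mathbf 1)\oplus\Hom_{\cD'}(\Pi,\mathbf 1)$. The tensor product makes $K$ a supercommutative algebra. Every super vector space is a sum of copies of $\mathbf 1$ and $\Pi$, so the morphisms of $\cD'$ between super vector spaces are the even matrices over $K$. Transporting along $X\cong E$, we obtain injective algebra maps
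\[
\omega\colon A_n\to\bigl(K\ot\End(E^{\ot n})\bigr)_0
\]
which respect tensor products and send $\rho$ to the signed flip.

\smallskip
\emph{Step 4: specialisation.}
Replace $K$ by the subalgebra generated by the entries of $\omega(\sigma_1^{\pm1})$, where $\sigma_1\in A_2$. It contains the entries of all the matrices $\omega(f)$. Let $\mathcal X$ be the affine variety of algebra maps $K\to\C$. Each $x\in\mathcal X$ specialises $\omega$ to a super form $\omega_x$ on $E$ that factors through the tower. We need an $x$ for which $\omega_x$ is injective on every $A_n$.

For a basis $b_1,\dots,b_m$ of $A_n$ put
\[
\Omega_n=\sum_{\pi\in S_m}\mathrm{sgn}(\pi)\,b_{\pi(1)}\ot\cdots\ot b_{\pi(m)}\in A_{mn}.
\]
If $\omega_x(\Omega_n)\ne0$, then the operators $\omega_x(b_i)$ are linearly independent. By (b), every tensor power of $\Omega_1\ot\cdots\ot\Omega_n$ is non-zero. Since $\omega$ is injective, the entries of $\omega(\Omega_1\ot\cdots\ot\Omega_n)$ cannot all be nilpotent. So the open set $\mathcal X_n\subseteq\mathcal X$ on which this matrix is non-zero is not empty.

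The sets $\mathcal X_n$ decrease, so some irreducible component of $\mathcal X$ meets all of them. An irreducible complex variety is not a countable union of proper closed subsets. Hence some $x$ lies in every $\mathcal X_n$, and the tower of $\omega_x$ is $(A_n)$.
\end{proof}

\begin{remark}\label{re:fusion}
Condition (b) also holds for the tower of any monoidal functor from $\mathsf{LB}$ to a fusion category that sends the generator to an object $X\ne0$. Injectivity holds because a tensor product of simple objects is non-zero, and $\dim\End(X^{\ot n})\le\mathrm{FPdim}(X)^{2n}$. So all our results on local towers apply to these representations too.
\end{remark}

\subsection{Reduction to generalised Burau--Rittenberg}

\begin{theorem}\label{th:main}
Let $(A_n)$ be the tower of a local representation. There is a datum $\D$ such that, for every $n$, the identity of $\C LB_n$ induces a surjection $A_n\to A_n(\D)$ with nilpotent kernel. In particular
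\[
A_n/\rad\;\cong\;A_n(\D)/\rad,
\]
and the simple $A_n$-modules are exactly the composition factors of \eqref{eq:WD}. For a super form $(W,r)$ we can choose $\D$ so that $W^{\ot n}$ and $W(\D)^{\ot n}$ have the same composition multiplicities for all $n$.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:super} we may start from a super form $(W,r)$. We use the notation of Section~\ref{s:arith}. Let $\Gamma\subseteq G_0$ be the group generated by $C$, and let $U=\g_1$, with $\Gamma$ acting by conjugation. We shall reach $W(\D)^{\ot n}$ from $W^{\ot n}$ by twice passing to the associated graded module of a finite $LB_n$-stable filtration. This gives all the assertions.

\smallskip
\emph{First filtration.}
Let $H\subseteq\End W$ be the algebra generated by $O$, $\Gamma$ and $\g$. By Lemma~\ref{le:arith}(v), $r\in O\ot H$. So a composition series of $W$ as a graded $H$-module induces an $LB_n$-stable filtration of $W^{\ot n}$, whose associated graded module is $(\gr W)^{\ot n}$. We may therefore suppose that $W$ is a semisimple graded $H$-module. We keep the same $O$, $\Gamma$, $\g$ and $r$, although they may no longer act faithfully.

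\smallskip
\emph{Second filtration.}
Put
\[
Y_c=\{w\in W: fw=\eps_c(f)w\text{ for all }f\in O\},\qquad Y=\bigoplus_{c\in C}Y_c .
\]
Each $Y_c$ is non-zero, since the identity of the local factor $O_c$ acts non-trivially. By Lemma~\ref{le:arith}(ii), $gY_c=Y_{gcg^{-1}}$ for $g\in\Gamma$. So $\D=(\Gamma,Y,U)$ is a datum. By Lemma~\ref{le:arith}(iii) and (iv), both $\g_0$ and $U^c$ preserve $Y_c$. By the definition of $c$,
\begin{equation}\label{eq:onY}
r=1\ot c\quad\text{on }Y_c\ot W .
\end{equation}

Let $F_c^j$ be the span of the vectors $u_1\cdots u_iy$ with $i\le j$, $u_1,\dots,u_i\in U$ and $y\in Y_c$. Put $F_c^{-1}=0$. For homogeneous $f\in O$ and $u\in U$ we have $fu=\pm uf+[f,u]$, with $[f,u]\in O$. Induction on $j$ therefore gives
\begin{equation}\label{eq:lower}
(f-\eps_c(f))\,F_c^j\subseteq F_c^{j-1}\qquad(f\in O).
\end{equation}
In particular the sum $F^j=\sum_cF^j_c$ is direct. Each $F^j$ is stable under $O$, $\Gamma$ and $\g_0$, and $UF^j\subseteq F^{j+1}$. So $\bigcup_jF^j$ is an $H$-submodule containing $Y$. Every simple summand of $W$ contains a common eigenvector of $O$, and hence meets $Y$. Thus $\bigcup_jF^j=W$.

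On $\gr W$ the elements of $U$ act with degree one. They anticommute there, because $[U,U]\subseteq\g_0$ preserves the filtration. Also $U^c$ kills $Y_c$ in $\gr W$. We obtain a surjection
\begin{equation}\label{eq:surj}
W(\D)=\bigoplus_c\Lambda(U_c)\ot Y_c\longrightarrow\gr W
\end{equation}
which commutes with $\Gamma$ and $U$.

To see that it is injective, fix $c$ and lift a basis of $U_c$ to $u_1,\dots,u_s\in U$. By Lemma~\ref{le:arith}(iii), the functionals $f\mapsto\eps_c([u_i,f])$ on $O$ are linearly independent. They vanish on even elements, so there are odd elements $\theta_1,\dots,\theta_s\in O$ with $\eps_c([u_i,\theta_j])=\delta_{ij}$. By \eqref{eq:lower}, the $\theta_j$ induce operators of degree $-1$ on $\bigoplus_jF^j_c/F_c^{j-1}$ which kill $Y_c$ and satisfy $u_i\theta_j+\theta_ju_i=\delta_{ij}$. So \eqref{eq:surj} intertwines $\partial/\partial u_j$ with $\theta_j$. Its kernel in $\Lambda(U_c)\ot Y_c$ is thus stable under all the $\partial/\partial u_j$ and meets $Y_c$ trivially. Hence the kernel is zero.

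It remains to identify $r$. Since $u\ot1=\Delta u-1\ot u$, the $j$-th term of the tensor product filtration of $W\ot W$ is
\[
\sum_{a+b\le j}(\Delta U)^a\,(Y\ot F^b).
\]
Now $r$ commutes with $\Delta U$ and satisfies \eqref{eq:onY}. So it preserves this filtration, and $\gr r$ has the two properties of Lemma~\ref{le:recog}. Thus $\gr r=r_\D$. It follows that the tensor product filtration of $W^{\ot n}$ is $LB_n$-stable, with associated graded module $W(\D)^{\ot n}$.
\end{proof}

\section{On the images of local representations}\label{s:cons}

Throughout this section $(V,R,S)$ is a local representation, $(A_n)$ is its tower, and $\D=(\Gamma,Y,U)$ is the datum constructed in the proof of Theorem~\ref{th:main}.

\subsection{An alternative}

\begin{lemma}\label{le:P}
For each $n$ there is a normal subgroup $P$ of finite index in $LB_n$, consisting of pure elements, that fixes every $\bc\in C^n$ and acts on every $Y_\bc$ through an abelian group.
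\end{lemma}

\begin{proof}
A pure element is a product of elements $r_{ij}^{\pm1}$. So it acts on $Y_\bc$ by some $g_1\ot\cdots\ot g_n$ with $g_i\in\Gamma$. If it fixes $\bc$, each $g_i$ lies in the centraliser of $c_i$. The product of these centralisers is virtually abelian, since the centre of $\Gamma$ has finite index. As $C^n$ is finite, the lemma follows.
\end{proof}

For braid groups and solutions of group type, virtual abelianness was proved by Galindo and Rowell \cite{GR}. The next theorem says that for loop braids there is only one way to escape it at the level of simple modules.

\begin{theorem}\label{th:alt}
Exactly one of the following holds.
\begin{enumerate}
\item[(I)] For every $n$, the image of $LB_n$ in $A_n/\rad$ is virtually abelian. Its image in $GL(V^{\ot n})$ is then virtually solvable.
\item[(II)] There is $t\in\C\setminus\{0,1\}$ such that, after rescaling $(R,S)$, the identity of $\C LB_n$ induces a surjection $A_n\to SP_n(t)$ for every $n$.
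\end{enumerate}
In case {\rm(II)}, $A_n$ is not semisimple for any $n\ge2$, and the image of $LB_n$ contains a non-abelian free group for every $n\ge3$. Moreover, both the trivial and the sign representation of $S_n$ occur in $V^{\ot n}$ for every $n$.
\end{theorem}

\begin{proof}
Suppose that some $c\in C$ has an eigenvector $u\in U$ with eigenvalue $t\ne1$. Choose a homogeneous eigenvector $y\in Y_c$ of $c$, and let $W'\subseteq W(\D)$ be spanned by $y$ and $uy$. Then $(W')^{\ot n}$ is a submodule of $W(\D)^{\ot n}$ isomorphic to $\Lambda B_t\ot(\C y)^{\ot n}$. The second factor only rescales the generators, so (II) holds.

Otherwise every $c\in C$ is unipotent on $U$. Some power $c^k$ is central in $\Gamma$, and on $U$ we have $c=\exp(k^{-1}\log c^k)$. So $\Gamma$ acts on $U$ by commuting unipotent maps, and $U$ has a flag on whose quotients $\Gamma$ acts trivially. The formula for $\beta$ shows that $P$ then acts unipotently on each $B_\bc$. By \eqref{eq:WD}, the normal subgroup $[P,P]$ acts unipotently on $W(\D)^{\ot n}$. It therefore acts trivially on each composition factor, and (I) holds.

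The assertions about case (II) follow from Lemma~\ref{le:burau} and from the summands $\Lambda^1B_t$, $\Lambda^0B_t$ and $\Lambda^nB_t$. The free subgroup shows that the two cases exclude each other.
\end{proof}

Thus case (I) holds as soon as one algebra $A_n$ with $n\ge2$ is semisimple. It also holds whenever $S$ is the ordinary flip of $V\ot V$, since the sign representation is then absent for $n>\dim V$. This explains why a tensor space version of the loop Burau representation had to be supersymmetric.

\subsection{Faithfulness and density}

\begin{theorem}\label{th:size}
\begin{enumerate}
\item[(i)] The image of $LB_2$ is virtually solvable. No local representation of $LB_n$ is faithful for any $n\ge2$.
\item[(ii)] Let $L$ be a simple $A_n$-module of dimension at least two. If the Zariski closure of the image of $LB_n$ in $GL(L)$ contains $SL(L)$, then $\dim L\le n\dim U$.
\end{enumerate}
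\end{theorem}

\begin{proof}
(i) Take $n=2$ and $\bc\in C^2$. The group $P$ acts on the fibre $U\oplus U$ over $\bc$, which has $B_\bc$ as a quotient. It fixes the diagonal pointwise. Each $r_{ij}$ multiplies the difference of the two coordinates by an element of $\Gamma$, so $P$ acts on the quotient by the diagonal through $\Gamma$. Hence $P$ has virtually solvable image on each $B_\bc$, and so on $W(\D)^{\ot2}$. The kernel of $A_2^\times\to A_2(\D)^\times$ is a nilpotent group, so the image of $LB_2$ in $A_2$ is virtually solvable. But the subgroup $LB_2=\Z*\Z/2$ of $LB_n$ is not virtually solvable, and it acts on $V^{\ot n}$ through $A_2$.

(ii) Let $G$ be the Zariski closure of the image of $[P,P]$ in $\prod_\bc GL(B_\bc)$. Since $[P,P]$ acts trivially on each $Y_\bc$, its action on $W(\D)^{\ot n}$ factors through a rational representation of $G$. The same is then true of the subquotient $L$. The closure of the image of $P$ in $GL(L)$ contains $SL(L)$, so $G$ maps onto $SL(L)$. By Levi's theorem $\mathfrak{sl}(L)$ embeds in the Lie algebra of $G$. It acts non-trivially on some $B_\bc$, so $\dim L\le\dim B_\bc\le n\dim U$.
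\end{proof}

The Jones representations are useful for quantum computation because the braid group can be dense on simple modules of exponential dimension. By (ii), and Remark~\ref{re:fusion}, this never happens for loop braids acting locally or in a fusion category.

\subsection{Hecke and BMW relations}

Call a finite subset of $\C^\times$ \emph{aperiodic} if it contains no coset of a non-trivial finite group of roots of unity.

\begin{proposition}\label{pr:aper}
Suppose that the set of eigenvalues of $R$ is aperiodic. Then $C=\{c\}$ and $\dim Y=1$. Let $t_1,\dots,t_s$ be the eigenvalues of $c$ on $U_c$, with multiplicity. After rescaling, the simple $A_n$-modules are the composition factors of
\[
\Lambda B_{t_1}\ot\cdots\ot\Lambda B_{t_s},
\]
and the eigenvalues of $R$ are the products $\prod_{i\in I}(-t_i)$ with $I\subseteq\{1,\dots,s\}$. If exactly $k$ of the $t_i$ differ from $-1$, then $R$ has at least $k+1$ eigenvalues.
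\end{proposition}

\begin{proof}
By Theorem~\ref{th:main}, $\sigma_1$ has the same set of eigenvalues on $V^{\ot2}$ as on $W(\D)^{\ot2}$. On the submodule $Y\ot Y$ it maps $Y_c\ot Y_d$ to $Y_{cdc^{-1}}\ot Y_c$. If $c\ne d$, this summand lies in a cycle of some length $m\ge2$, and the spectrum contains a coset of the $m$-th roots of unity. So $C=\{c\}$.

If $\dim Y\ge2$, choose a homogeneous basis $y_1,y_2,\dots$ in which $c$ is triangular. On the associated graded space, $\sigma_1$ exchanges the lines through $y_1\ot y_2$ and $y_2\ot y_1$. This gives a pair of opposite eigenvalues. So $\dim Y=1$.

After rescaling, $W(\D)^{\ot n}$ is now $\Lambda(U_c^{\oplus n})$. A $c$-stable complete flag in $U_c$ filters $U_c^{\oplus n}$ with quotients $B_{t_i}$, and this gives the composition factors. The eigenvalues of $M_t$ are $1$ and $-t$, which gives those of $R$.

Finally, introduce the $t_i$ one at a time. At each stage the set $\Sigma$ of products is replaced by $\Sigma\cup(-t_i)\Sigma$. If $t_i\ne-1$ the new set is strictly larger, since $(-t_i)\Sigma=\Sigma$ would contradict aperiodicity.
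\end{proof}

\begin{theorem}\label{th:hecke}
Suppose that $R$ has minimal polynomial $(x-1)(x+t)$, where $t^2\ne1$. Then $(V,R,S)$ is equivalent to one of
\[
(\C^2,\;M_t,\;\pm M_1),\qquad(\C^2,\;-tM_{1/t},\;\pm M_1).
\]
In particular $A_n\cong LH_n(t)$ for every $n$.
\end{theorem}

\begin{proof}
Let $(W,r)$ be the equivalent super form from which $\D$ was constructed. The set $\{1,-t\}$ is aperiodic, so Proposition~\ref{pr:aper} applies. Up to rescaling, each $B_{t_i}$ is a subquotient of $W(\D)^{\ot2}$, so $\sigma_1$ is diagonalisable on it. This excludes $t_i=-1$. Since $R$ has exactly two eigenvalues, it follows that $s=1$ and $t_1=t^{\pm1}$. In particular $\dim W=\dim W(\D)=2$.

Every composition factor of the $H$-module $W$ contributes to $Y$, and $\dim Y=1$. So $W$ is simple, and the first filtration in the proof of Theorem~\ref{th:main} is trivial. Let $y$ span $Y$, and choose $0\ne u\in U$ with $cuc^{-1}=t_1u$. Then $u$ spans $U_c$, so $y,uy$ is a basis of $W$. The operator $u^2=\frac12[u,u]$ lies in $\g_0$, so it commutes with $c$ by Lemma~\ref{le:arith}(iv). But $cu^2c^{-1}=t_1^2u^2$, so $u^2=0$.

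Hence $W\cong W(\Gamma,Y,\C u)$, compatibly with the actions of $c$ and $u$. By \eqref{eq:onY} and Lemma~\ref{le:recog}, this isomorphism also identifies the operators $r$. So $(W,r)$ is $(\C^2,aM_{t_1},\pm M_1)$ for some $a$. Comparing eigenvalues gives $(a,t_1)=(1,t)$ or $(-t,t^{-1})$. In either case $A_n\cong SP_n(t^{\pm1})\cong LH_n(t)$, by the results of \cite{DMR,JLSV} recalled in Section~\ref{s:back}.
\end{proof}

So the two mixed quadratic relations in the definition of $LH_n$, which \cite{DMR} read off from the Burau matrices, are forced by locality, up to the four choices above.

\begin{corollary}\label{co:nogo}
\begin{enumerate}
\item[(i)] If $R$ has exactly three eigenvalues and they form an aperiodic set, then in some order they form a geometric progression.
\item[(ii)] Let $q$ not be a root of unity. Let $\check R$ be the standard braiding on the vector representation of $U_q(\mathfrak{sl}_N)$ with $N\ge2$, of $U_q(\mathfrak{so}_N)$ with $N=3$ or $N\ge5$, or of $U_q(\mathfrak{sp}_N)$ with $N\ge4$. Then there is no $S$ for which $(\check R,S)$ is a local representation.
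\end{enumerate}
\end{corollary}

\begin{proof}
(i) In Proposition~\ref{pr:aper} we must have $k=2$. The rescaled eigenvalues are $1,\mu,\nu,\mu\nu$, with $\mu,\nu\ne1$. There are only three, so $\mu=\nu$ or $\mu\nu=1$.

(ii) For $\mathfrak{sl}_N$ the braiding can be normalised to satisfy the Hecke relation with $t=q^{-2}$. One of the two one-dimensional modules of the Hecke algebra is absent from $(\C^N)^{\ot n}$ when $n>N$. But both occur for all $n$ in each representation of Theorem~\ref{th:hecke}, in exterior degrees $0$ and $n$.

In the usual normalisation \cite[Chapter~8]{KSch}, the eigenvalues of $\check R$ are $q,-q^{-1},q^{1-N}$ for $\mathfrak{so}_N$, and $q,-q^{-1},-q^{-1-N}$ for $\mathfrak{sp}_N$. In the cases listed, no ratio of two of them is a root of unity, and none has its square equal to the product of the other two. So (i) applies.
\end{proof}

\section{Discussion and open problems}\label{s:disc}

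We have classified towers and their simple modules, rather than matrices. An equivalence may change $\dim V$, and we do not describe all the pairs $(R,S)$ that give one tower. For charge conserving pairs that finer question is answered in \cite{MRT}. Nor have we computed the quivers and Cartan matrices of the algebras $A_n(\D)$, as \cite{DMR} do for $SP_n$. Theorem~\ref{th:main} makes these the natural next cases.

The theorem also limits the invariants that can be obtained from ordinary traces. For a super form and $b\in LB_n$ it gives
\[
\tr\bigl(b\mid W^{\ot n}\bigr)=\sum_{\bc\in C^n,\ b\bc=\bc}\tr\bigl(b\mid Y_\bc\bigr)\,\det\bigl(1+b\mid B_\bc\bigr).
\]
This is a sum, over colourings of the closure of $b$, of determinants of twisted Alexander type. Invariants of any other kind would have to use traces that do not vanish on the radical. The Yetter--Drinfeld modules of Section~\ref{s:arith} give a large supply of algebras on which to look for them.

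Finally, the growth condition in Theorem~\ref{th:super} cannot be dropped, as the tower $\C S_n$ shows. We say nothing about towers of faster growth, or about representations of a single group $LB_n$. In particular, Theorem~\ref{th:size} does not decide whether $LB_n$ is linear for $n\ge3$ (see \cite{Bar}). It shows that a faithful representation cannot be a subquotient of a local one.

\end{document}
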